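\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs}
\newcommand{\cF}{{\cal F}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cL}{{\cal L}}
\newcommand{\mm}{{\sf m}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{Minimal Inflation from Pure Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimal supersymmetric models of inflation describe a graviton, a massive gravitino and one real scalar, with independent scales for inflation, supersymmetry breaking and dark energy. In their original form they require two constrained matter multiplets, and their gravitino can come to a halt during reheating. We obtain the same spectrum and the same three scales from old-minimal Supergravity with no matter at all, imposing one real cubic constraint on its chiral curvature. We establish the duality with standard Supergravity to all orders in the fermions, and show that a minimal model has such a geometric origin if and only if its gravitino propagates on the light cone. A single constraint yields every analytic single-well potential, with any gravitino mass and any non-negative cosmological constant. The coefficients of the fermionic wave equations stay bounded as the gravitino becomes light, and luminal propagation survives the coupling to matter.
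\end{abstract}

\section{Introduction}

Supergravity can host the inflaton in two ways. One can add matter multiplets, or one can look for it within the gravity multiplet, as Starobinsky did in General Relativity~\cite{Starobinsky}.

The first route leads to the minimal supersymmetric inflationary models (MSIM) of~\cite{FKT,CKL,DAF}, which conclude the review~\cite{FKS}. They rest on two orthogonal nilpotent superfields, and describe only a graviton, a massive gravitino and a real inflaton. The Hubble scale $H$, the gravitino mass $m_{3/2}$ and the cosmological constant $\Lambda$ are independent. It was later found that the sound speed of their longitudinal gravitino can vanish, which leads to particle production at all momenta~\cite{HMNTY,KLM}, and can also exceed one~\cite{DGMOPV,BCD}. Terada~\cite{Terada} avoided these problems with a single matter multiplet subject to the cubic constraint of~\cite{ACI}, and gave Starobinsky-like examples with a light gravitino.

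The second route has not reached the same spectrum. $R+R^2$ Supergravity is dual to two chiral multiplets~\cite{Cecotti}, which can break supersymmetry in the vacuum~\cite{DFKRU}, or to a massive vector multiplet~\cite{CFPS}. A recent extension to higher powers of $R$ involves three chiral multiplets~\cite{AMN}. The curvature constraint ${\cal R}^2=0$ gives the Volkov--Akulov--Starobinsky model~\cite{ADFS}, which retains an axion and an inflatino and restores supersymmetry at the end of inflation. The constraint $({\cal R}/S_0-\lambda)^2=0$ on the ordinary action gives a massive gravitino, but no scalar~\cite{DFKS,AM}. A Starobinsky model with constrained auxiliary fields was built in~\cite{CDFP} (see also~\cite{FFKL}), but with the help of an independent goldstino multiplet.

Here we show that the two routes meet. Letting $X={\cal R}/S_0$, our basic model is
\begin{equation}
\cL\ =\ \cF(X)\,S_0^3\,\Big|_F\ +\ {\rm h.c.}\ ,\qquad \left(X+\overline X-2\lambda\right)^3\ =\ 0\ . \label{basic}
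\end{equation}
The constraint is a consequence of $(X-\lambda)^2=0$, but is weaker by one real condition, and the field that it sets free is the inflaton. More generally, the line $\re X=\lambda$ can be replaced by any analytic curve. Our results are the following.
\begin{itemize}
\item These theories are equivalent, to all orders in the fermions, to orthogonal nilpotent models whose potential and complex gravitino mass $g(\varphi)$ satisfy $V=2|g'|^2-3|g|^2$. Every model with this property arises in this way, and these are precisely the models whose gravitino is luminal.
\item Let $V$ be any analytic potential whose only critical point is a non-degenerate minimum, at height $\Lambda\ge0$, and let $m_{3/2}>0$. Then eq.~(\ref{basic}) reproduces them exactly for suitable $\cF$ and $\lambda$. The coefficients of the fermionic wave equations on cosmological backgrounds remain bounded as $m_{3/2},\Lambda\to0$.
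\item All fermions remain luminal when a multiplet with a cubic constraint is coupled to chiral and vector matter. This point was left open in~\cite{Terada}.
\end{itemize}
These statements are classical, and hold wherever the constraints are non-degenerate, in a sense made precise below. For the explicit models built on eq.~(\ref{basic}), this includes all homogeneous cosmologies and the vacuum.

The plan of the paper is the following. In section 2 we define the two classes of models, and in section 3 we derive the duality between them. In section 4 we turn to inflation, in section 5 we study the propagation of the gravitino, and section 6 contains our conclusions. Appendix A collects the properties of cubic constraints that we need.

\section{Minimal Models and Constrained Curvatures}

We work in Planck units, with the signature and spinor conventions of~\cite{FVP}.

\subsection{Orthogonal Nilpotent Superfields}

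The minimal models are defined by $S_{NL}^2=S_{NL}(T_{ONL}-\overline T_{ONL})=0$ and by
\begin{equation}
K=S_{NL}\overline S_{NL}-\tfrac14\left(T_{ONL}-\overline T_{ONL}\right)^2\ ,\qquad W=S_{NL}\,f(T_{ONL})+g(T_{ONL})\ .
\end{equation}
The analytic functions $f\neq0$ and $g$ may be complex for real arguments. In the unitary gauge $S_{NL}$ retains only its auxiliary field, and $T_{ONL}$ only a real scalar $\varphi$. The complete Lagrangian is then~\cite{FKT,DAF}
\begin{equation}
e^{-1}\cL_{\rm min}=\tfrac12R-\tfrac12(\partial\varphi)^2-V-\tfrac12\,\bar\psi_\mu\gamma^{\mu\nu\rho}\nabla_\nu\psi_\rho+\tfrac12\,\bar\psi_\mu\,\mm\,\gamma^{\mu\nu}\psi_\nu+\cL_{\rm tor}\ , \label{Lmin}
\end{equation}
where $\cL_{\rm tor}$ denotes the quartic gravitino terms of pure Supergravity, and
\begin{equation}
V=|f|^2-3|g|^2\ ,\qquad \mm=g\,P_R+\bar g\,P_L\ .
\end{equation}
A central role will be played by the combination
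\begin{equation}
\Delta\ =\ |f|^2-2|g'|^2\ =\ V+3|g|^2-2|g'|^2\ . \label{Delta}
\end{equation}

\subsection{A Cubic Constraint on the Curvature}

The curvature multiplet $X={\cal R}/S_0=\Sigma(\overline S_0)/S_0^2$, with $\Sigma$ the chiral projector, is chiral and has vanishing weight. In the gauge $S_0=1$ its lowest component $x$ is the auxiliary scalar of old-minimal Supergravity, and its fermion $\chi_X$ contains the $\gamma$-trace of the gravitino field strength. Its last component, and the density associated with any weightless chiral multiplet $\Xi$, are~\cite{WB}
\begin{align}
F_X&=-\tfrac16R-A_\mu A^\mu-2|x|^2+i\,\nabla_\mu A^\mu+\ldots\ , \label{FX}\\
e^{-1}\,\Xi\,S_0^3\,\Big|_F&=F_\Xi+3\,\bar x\;\Xi|+\ldots\ . \label{density}
\end{align}
Here $A_\mu$ is the auxiliary vector and the dots are fermionic terms. In eq.~(\ref{density}) these are linear in $\Xi|$ and $\chi_\Xi$. Ordinary Supergravity corresponds to $\Xi=-\frac32X$.

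Let now ${\cal C}$ be an analytic curve in the $x$ plane, and let $\xi(x)$ be a holomorphic coordinate that is real on it. We consider
\begin{equation}
\cL_H=\cF(X)\,S_0^3\,\Big|_F+{\rm h.c.}\ ,\qquad \left(\xi(X)-\overline{\xi(X)}\right)^3=0\ , \label{LH}
\end{equation}
with $\cF''\neq0$ and $\re\cF'<0$ on ${\cal C}$. If ${\cal C}$ crosses itself, $\xi$ and $\cF$ are continued analytically along it. Without the constraint this would be the chiral model of~\cite{GK}. The known obstructions to a Starobinsky plateau in that model~\cite{ENO,FKP} will not apply, since the trajectory no longer has to be a valley of a two-field potential.

We shall need only one property of cubic constraints, which is derived in Appendix A. Let $Y=(y,\chi_Y,F_Y)$ be a weightless chiral multiplet subject to $(Y-\overline Y)^3=0$, and suppose that the purely bosonic part of
\begin{equation}
U_Y\ =\ |F_Y|^2-\partial_\mu y\,\partial^\mu\bar y \label{U}
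\end{equation}
does not vanish. One can then choose the gauge $\chi_Y=0$. In this gauge, the constrained field equations of a locally supersymmetric action $I$ are
\begin{equation}
\im y=0\ ,\qquad \delta I=\int d^4x\ \ell\ \delta(\im y)\ , \label{rule}
\end{equation}
where $\delta$ is an arbitrary variation of all fields and $\ell$ is a real multiplier.

\section{Higher-curvature Supergravity and its Minimal Dual}

\subsection{The Duality to All Orders}

As in the unconstrained case~\cite{Cecotti,GK}, we introduce the Legendre transform
\begin{equation}
T=-\tfrac13\,\cF'(X)\ ,\qquad W(T)=\cF-X\cF'\ ,\qquad W'(T)=3X\ . \label{Legendre}
\end{equation}
Regarding now $T$ as an independent chiral multiplet, we define
\begin{equation}
\cL_S=\big(W(T)-3\,TX\big)S_0^3\,\Big|_F+{\rm h.c.}\ ,\qquad \left(\tau(T)-\overline{\tau(T)}\right)^3=0\ , \label{LS}
\end{equation}
where $\tau(T)=\xi(W'(T)/3)$. Up to a total derivative,
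\begin{equation}
TXS_0^3\,\Big|_F+{\rm h.c.}\ =\ (T+\overline T)\,S_0\overline S_0\,\Big|_D\ ,
\end{equation}
so that $\cL_S$ describes standard Supergravity with $K=-3\log(T+\overline T)$ and superpotential $W$.

The usual argument for the equivalence is not available here. Since $T$ is constrained, varying it does \emph{not} imply the superfield equation $W'(T)=3X$. Nevertheless, the solutions of eqs.~(\ref{LH}) and (\ref{LS}) with $U_X\neq0$ and $U_T\neq0$ are in one-to-one correspondence, up to gauge transformations.

To see this, consider a solution of eq.~(\ref{LS}) in the gauge $\chi_T=0$, and apply eq.~(\ref{rule}) with $Y=\tau(T)$. The multiplier term involves only the lowest component $t$ of $T$. The equation for $F_T$ thus reads $W'(t)=3x$, and places $x$ on ${\cal C}$. We can therefore change variables from $T$ to
\begin{equation}
Z=T-T_0\ ,\qquad T_0=-\tfrac13\,\cF'(X)\ ,
\end{equation}
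and Taylor's formula gives
\begin{equation}
W(T)-3\,TX=\cF(X)+Z^2\,Q(T_0,Z)\ ,\qquad Q(T_0,0)=\tfrac12W''(T_0)\neq0\ .
\end{equation}
By eq.~(\ref{density}), the density of $Z^2Q$ equals $e\,W''(t_0)\,z\,F_Z$, up to terms at least quadratic in $z$ and $\chi_Z$. The equation for $F_Z$ sets $z=0$. The equation for $\chi_Z$ then reduces to $W''\chi_Z=0$, so that $\chi_X=0$ as well. Denoting by $I_H$ the action of $\cL_H$, the remaining equations are
\begin{equation}
\delta I_H+\int d^4x\ e\left(W''F_Z\,\delta z+{\rm c.c.}\right)=\int d^4x\ \ell\ \im\!\left(\tau'\,\delta t_0+\tau'\,\delta z\right)\ .
\end{equation}
Since $\delta z$ is independent of the other variations and $\tau(t_0)=\xi(x)$, they split into
\begin{equation}
e\,W''F_Z=\frac{\ell\,\tau'}{2i}\ ,\qquad \delta I_H=\int d^4x\ \ell\ \delta\big(\im\xi(x)\big)\ . \label{split}
\end{equation}
The second of these is eq.~(\ref{rule}) for the higher-curvature theory, in the gauge $\chi_X=0$. The first merely determines $F_Z$.

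Conversely, given a solution of the higher-curvature theory in the gauge $\chi_X=0$, we set $z=\chi_Z=0$ and define $F_Z$ by eq.~(\ref{split}). All the equations of the standard theory are then satisfied. No fermionic term was dropped in either direction. The argument is also unchanged if one adds to both actions the same locally supersymmetric matter action.

\subsection{Reduction to a Minimal Model}

In the gauge $\chi_T=0$, the equation for $\chi_T$ follows from the others by local supersymmetry. We can thus use the standard Einstein-frame Lagrangian~\cite{FVP}, omitting the chiral fermion and confining the scalar to the curve $\im\tau=0$. Let us parametrize this curve by the canonical field $\varphi$, writing
\begin{equation}
\frac{dT}{d\varphi}=\nu\,(T+\overline T)\ ,\qquad \nu=\frac{e^{i\beta(\varphi)}}{\sqrt6}\ ,\qquad T+\overline T=e^{\int(\nu+\bar\nu)\,d\varphi}\ . \label{nu}
\end{equation}

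On a curve the K\"ahler connection is pure gauge. It can be removed by a chiral rotation of the gravitino, which does not affect $\cL_{\rm tor}$ and turns the mass parameter $e^{K/2}W$ into
\begin{equation}
g=W\,e^{\int K_T\,dT}=W\,e^{-3\int\nu\,d\varphi}\ . \label{g}
\end{equation}
The phase is fixed by K\"ahler covariance, since $g'$ must be proportional to $D_TW$. As $|dT/d\varphi|^2=\frac12K^{T\overline T}$, one finds $2|g'|^2=e^KK^{T\overline T}|D_TW|^2$, and therefore
\begin{equation}
V=2|g'|^2-3|g|^2\ . \label{HJ}
\end{equation}
The result is exactly the minimal model (\ref{Lmin}), with $f=\sqrt2\,g'$ and hence $\Delta=0$.

The condition $U_T\neq0$ becomes
\begin{equation}
4|g'|^2\ \neq\ \partial_\mu\varphi\,\partial^\mu\varphi\ . \label{UT}
\end{equation}
Note that $U_X$ and $U_T$ are both positive whenever $\partial_\mu\varphi$ is timelike.

\subsection{The Inverse Map}

Every minimal model with $\Delta=0$ is obtained in this way, on its whole field range. Indeed, $g'\neq0$ in such a model, because $f\neq0$. For any analytic $\beta(\varphi)$, eqs.~(\ref{nu}) and (\ref{g}) define $T(\varphi)$ and $W(\varphi)$. One then has $3x=dW/dT=\nu^{-1}E\,(g'+3\nu g)$, where $E=\exp\int(2\nu-\bar\nu)\,d\varphi$, so that
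\begin{equation}
3\,\frac{dx}{d\varphi}=\frac{E\,g'}{\nu}\left(J-i\beta'\right)\ ,\qquad J=\frac{g''}{g'}+5\nu-\bar\nu+3\nu\,(2\nu-\bar\nu)\,\frac{g}{g'}\ . \label{xprime}
\end{equation}

We now choose $\beta$ to solve $\beta'=\im J-1$. The right-hand side is analytic, and periodic in $\beta$, so that the solution is analytic and exists for all $\varphi$. With this choice $\im(J-i\beta')=1$, and $x(\varphi)$ traces a regular curve ${\cal C}$. The function $\cF=W-3Tx$ extends holomorphically to a neighborhood of ${\cal C}$ and obeys $\cF'=-3T$. Hence $\cF''\neq0$ and $\re\cF'<0$, as required.

Table 1 places the new duality between two known ones, according to the locus on which the curvature is allowed to lie.

\begin{table}[h]
\begin{center}
Table 1. Dualities for the chiral action $\cF(X)S_0^3|_F$\\[5pt]
\begin{tabular}{lll}
\toprule
Constraint on the curvature & Standard Supergravity & Scalars\\
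\midrule
$(X-\lambda)^2=0$ & Volkov--Akulov multiplet~\cite{DFKS,AM} & none\\[3pt]
$(\xi(X)-\overline{\xi(X)})^3=0$ & minimal models with $|f|^2=2|g'|^2$ & one real\\[3pt]
none & one chiral multiplet~\cite{Cecotti,GK} & one complex\\
\bottomrule
\end{tabular}
\end{center}
\end{table}

\section{Inflation, Supersymmetry Breaking and Dark Energy}

\subsection{The Basic Model}

We now return to eq.~(\ref{basic}), with $\lambda>0$. Here $\xi=i(X-\lambda)$, so that $x=\lambda-iy$ with $y$ real. We choose
\begin{equation}
\cF(X)=m_{3/2}-\tfrac32X-h\big(i(X-\lambda)\big)\ ,\qquad h(0)=h'(0)=0\ ,\qquad h''>0\ , \label{Fh}
\end{equation}
where $h$ is real analytic and $m_{3/2}>0$. Eqs.~(\ref{FX}) and (\ref{density}) give the bosonic Lagrangian
\begin{equation}
e^{-1}\cL_H=\tfrac12R+3A_\mu A^\mu+\sqrt6\,\varphi\,\nabla_\mu A^\mu-V\ ,
\end{equation}
where
\begin{equation}
\varphi=\sqrt{\tfrac23}\;h'(y)\ ,\qquad V=\Lambda+3y^2+6\lambda\,h(y)\ ,\qquad \Lambda=3\lambda^2-6\lambda\,m_{3/2}\ . \label{Vh}
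\end{equation}
Eliminating $A_\mu=\partial_\mu\varphi/\sqrt6$ yields a canonical kinetic term for $\varphi$. The inflaton thus originates from the auxiliary fields of the gravity multiplet, by a mechanism familiar from three-form inflation~\cite{KN}.

In the dual theory $T=\frac12+i\varphi/\sqrt6$. A trajectory with constant $\re T$ in a no-scale geometry was used for single-superfield inflation in~\cite{KT}, where it was stabilized by a quartic term in $K$. Here $\nu=i/\sqrt6$ and, letting $\kappa=\sqrt{3/2}\,\lambda$,
\begin{equation}
g=e^{-i\sqrt{3/2}\,\varphi}\,W\ ,\qquad W=m_{3/2}+\sqrt{\tfrac32}\int_0^\varphi y\,d\varphi+i\kappa\varphi\ . \label{gW}
\end{equation}
The vacuum lies at $\varphi=0$, and the gravitino mass there is indeed $m_{3/2}$. Any $\Lambda\geq0$ is attained with
\begin{equation}
\lambda=m_{3/2}+\sqrt{m_{3/2}^2+\Lambda/3}\ . \label{lambda}
\end{equation}
A small $\Lambda$ requires the same tuning as in the MSIM.

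Both constraints are non-degenerate on all homogeneous solutions, including the vacuum. First, $2|g'|^2=V+3|g|^2\geq3m_{3/2}^2$, so that eq.~(\ref{UT}) holds. Moreover $U_X=|F_X|^2+\dot y^2$, and the Einstein equations imply $R=(\partial\varphi)^2+4V$. Consequently
\begin{equation}
\re F_X=\tfrac13\,\dot\varphi^2-\tfrac23\,V-2\,(\lambda^2+y^2)\ ,
\end{equation}
which is strictly negative whenever $\dot y=0$. In contrast with the Volkov--Akulov--Starobinsky model, the constraint remains regular at the end of inflation.

\subsection{Arbitrary Single-Well Potentials}

Let $V$ be real analytic on the real line, with
\begin{equation}
V(0)=\Lambda\geq0\ ,\qquad V''(0)>0\ ,\qquad \varphi\,V'(\varphi)>0\quad{\rm for}\quad\varphi\neq0\ .
\end{equation}
Pick any $m_{3/2}>0$ and fix $\lambda$ by eq.~(\ref{lambda}). Differentiating eq.~(\ref{Vh}), we see that an $h$ reproducing $V$ exists provided there is an analytic solution of
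\begin{equation}
6\,(y+\kappa\varphi)\,y'=V'(\varphi)\ ,\qquad y(0)=0\ ,\qquad y'>0\ . \label{ode}
\end{equation}
In that case $h(y)=\sqrt{3/2}\int_0^y\varphi\,dy$.

The solutions of eq.~(\ref{ode}) are orbits of the planar vector field with components $6(y+\kappa\varphi)$ along $\varphi$ and $V'(\varphi)$ along $y$. Its linearization at the origin has determinant $-6V''(0)<0$, so that the origin is a saddle. The unstable manifold of an analytic saddle is analytic, and in this case its slope is the positive root of $6y_1(y_1+\kappa)=V''(0)$. It thus enters the two quadrants $\varphi y>0$, where
\begin{equation}
0<y'\leq\frac{V'}{6\kappa\varphi}\ .
\end{equation}
The orbit can neither leave these quadrants nor blow up, and it defines the desired solution for all $\varphi$.

The solution is also uniformly controlled. Let $u={\rm sign}(\varphi)\sqrt{(V-\Lambda)/3}$, which is analytic and increasing. From $u^2=y^2+2\lambda h$ and $0\leq h\leq\sqrt{3/2}\,\varphi\,y$ we obtain $|y|\leq|u|\leq|y+\kappa\varphi|$. Since $uu'=(y+\kappa\varphi)\,y'$, it follows that $0<y'\leq u'$. Eq.~(\ref{gW}) gives $|g''|=\big|\sqrt{3/2}\,y'+3x-\frac32W\big|$, and therefore
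\begin{equation}
|g|\leq m_{3/2}+\sqrt{\tfrac32}\,|\varphi|\,\big(\lambda+|u|\big)\ ,\qquad |g''|\leq\sqrt{\tfrac32}\,u'+3\big(\lambda+|u|\big)+\tfrac32\,|g|\ . \label{bounds}
\end{equation}
No inverse power of $m_{3/2}$ appears, and $g$ grows only linearly along a plateau. The phase of $g$ is essential here. The real solutions of eq.~(\ref{HJ}), which were studied in~\cite{FR}, obey $|g'|\geq\sqrt{3/2}\,|g|$ wherever $V\geq0$.

\subsection{Starobinsky Inflation and $\alpha$-Attractors}

A simple example is the pure Supergravity defined by eq.~(\ref{basic}) with
\begin{equation}
\cF=m_{3/2}-\tfrac32X-\tfrac34\,\alpha M\left(\Omega\log\Omega-\Omega+1\right)\ ,\qquad \Omega=1-\frac{2i\,(X-\lambda)}{\sqrt\alpha\,M}\ .
\end{equation}
Eq.~(\ref{Vh}) gives $\Omega|=e^{-s}$, with $s=\sqrt{\frac{2}{3\alpha}}\,\varphi$, and
\begin{equation}
V=\Lambda+\tfrac34\,\alpha M^2\left(1-e^{-s}\right)^2+\tfrac92\,\alpha\lambda M\left[1-(1+s)\,e^{-s}\right]\ .
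\end{equation}
On the plateau, the last term changes the slope by a relative amount of order $\lambda s/M$. For $\lambda s\ll M$ one thus recovers the $\alpha$-attractor predictions~\cite{KLR} in terms of the number $N$ of $e$-folds,
\begin{equation}
H\simeq\tfrac12\sqrt\alpha\,M\ ,\qquad n_s\simeq1-\frac2N\ ,\qquad r\simeq\frac{12\,\alpha}{N^2}\ ,
\end{equation}
and $\alpha=1$ corresponds to the Starobinsky model. The three scales $H$, $m_{3/2}$ and $\Lambda$ are set by the three parameters $M$, $m_{3/2}$ and $\lambda$. As $\alpha\to\infty$ the higher-curvature term reduces to $\frac{3}{2M}(X-\lambda)^2$, and the potential becomes quadratic.

\subsection{Other Models}

With a general curve ${\cal C}$ one can reach any analytic $V\geq0$, whatever its critical points. It suffices to take
\begin{equation}
g=m_{3/2}\,e^{i\theta}\ ,\qquad \theta'=\frac{1}{m_{3/2}}\sqrt{\frac{V+3m_{3/2}^2}{2}}\ \geq\ \sqrt{\frac32}\ ,
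\end{equation}
which solves eq.~(\ref{HJ}). One can now set $\beta=0$ in eq.~(\ref{xprime}), because $\re(Jg'/g)=\frac12-\theta'^2\neq0$. Then $T$ is real and $A_\mu$ vanishes. In terms of $\Phi=2T$ the bosonic Lagrangian is $\frac12\Phi R-\Phi^2V$, which is the Legendre form of $f(R)$ gravity wherever the second derivative of $\Phi^2V$ with respect to $\Phi$ does not vanish.

In these models the duality is guaranteed wherever $\partial_\mu\varphi$ is timelike. Unlike those of eq.~(\ref{Fh}), however, they have $g''$ unbounded as $m_{3/2}\to0$.

\section{Propagation of the Gravitino}

It is known that the gravitino is luminal in homogeneous cosmologies driven by one chiral multiplet~\cite{KKLVP,GRT,Terada}. We now treat arbitrary backgrounds, adapting the $\gamma$-traceless gauge that is used for the Cauchy problem in Supergravity~\cite{CB}.

\subsection{Minimal Models}

Consider any globally hyperbolic bosonic solution of the model (\ref{Lmin}), without assuming yet that $\Delta=0$. Let $\widetilde\mm=\bar g\,P_R+g\,P_L$, so that $\gamma_\mu\mm=\widetilde\mm\,\gamma_\mu$ and $\mm\,\widetilde\mm=|g|^2$. The linearized gravitino equation is
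\begin{equation}
E^\mu\equiv\gamma^{\mu\nu\rho}\,\widehat\nabla_\nu\psi_\rho=0\ ,\qquad \widehat\nabla_\nu=\nabla_\nu+\tfrac12\gamma_\nu\,\mm\ .
\end{equation}
Using $\gamma^{\mu\nu\rho}\nabla_\nu\nabla_\rho\,\epsilon=\frac12G^{\mu\nu}\gamma_\nu\,\epsilon$, with $G^{\mu\nu}$ the Einstein tensor, one obtains the identities
\begin{equation}
\gamma^{\mu\nu\rho}\,\widehat\nabla_\nu\widehat\nabla_\rho\,\epsilon=\cN^\mu\epsilon\ ,\qquad \left(\nabla_\mu+\tfrac12\,\mm\,\gamma_\mu\right)E^\mu=\cN^\mu\psi_\mu\ ,
\end{equation}
where
\begin{equation}
\cN^\mu=\tfrac12G^{\mu\nu}\gamma_\nu+\gamma^{\mu\nu}\partial_\nu\mm-\tfrac32|g|^2\gamma^\mu\ .
\end{equation}
The Einstein equations give $G^{\mu\nu}\gamma_\nu=\frac12\slashed\partial\varphi\,\gamma^\mu\slashed\partial\varphi-V\gamma^\mu$, and hence
\begin{equation}
\cN^\mu=\tfrac14\,B_+\gamma^\mu B_--\tfrac12\,\Delta\,\gamma^\mu\ ,\qquad B_\pm=\slashed\partial\varphi\pm2\,\mm'\ . \label{factor}
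\end{equation}
Since $B_\pm(\slashed\partial\varphi\mp2\widetilde\mm')=(\partial\varphi)^2-4|g'|^2$, the matrices $B_\pm$ are invertible precisely when eq.~(\ref{UT}) holds.

Solving the Dirac equation $(\slashed\nabla+2\mm)\,\epsilon=-\gamma^\mu\psi_\mu$, we can write $\psi_\mu=\Psi_\mu-\widehat\nabla_\mu\epsilon$ with $\gamma^\mu\Psi_\mu=0$. The field equation then becomes
\begin{equation}
(\slashed\nabla+\mm)\Psi^\mu-\gamma^\mu\nabla_\nu\Psi^\nu=\cN^\mu\epsilon\ ,
\end{equation}
and its $\gamma$-trace gives $\nabla_\nu\Psi^\nu=-\frac12\gamma_\nu\cN^\nu\epsilon$. Together with $\cN^\mu\psi_\mu=0$, this leads to
\begin{equation}
(\slashed\nabla+\mm)\,\Psi^\mu=\left(\cN^\mu-\tfrac12\gamma^\mu\gamma_\nu\cN^\nu\right)\epsilon\ ,\qquad \cN^\mu\widehat\nabla_\mu\epsilon=\cN^\mu\Psi_\mu\ . \label{system}
\end{equation}

If $\Delta=0$, the matrix $\cN^\mu$ factorizes. In terms of $\chi=B_-\epsilon$, and using $\Box\varphi=V'$, eqs.~(\ref{system}) become
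\begin{equation}
(\slashed\nabla+\mm)\,\Psi^\mu=\tfrac12\left(\partial^\mu\varphi-\mm'\gamma^\mu\right)\chi\ ,\qquad (\slashed\nabla-{\cal M})\,\chi=2\,\partial^\mu\varphi\,\Psi_\mu\ , \label{Dirac}
\end{equation}
where
\begin{equation}
{\cal M}=\Big[V'+\slashed\partial\varphi\,(\mm-2\mm'')+4\,\widetilde\mm'\,\mm\Big]B_-^{-1}\ .
\end{equation}
The principal part of this system is the Dirac operator. Its only characteristic cone is therefore the light cone, on any background that satisfies eq.~(\ref{UT}).

If instead $\Delta\neq0$ at some $\varphi$, consider a homogeneous solution that crosses this value with $\dot\varphi\neq0$. In an orthonormal frame, and with $\rho_\pm=\frac12\dot\varphi^2\pm|f|^2$,
\begin{equation}
\cN^0=-\tfrac12\,\rho_+\gamma^0\ ,\qquad \cN^i=\tfrac12\,\gamma^i\left(\rho_-+2\dot\varphi\,\gamma^0\mm'\right)\ .
\end{equation}
The matrices $\gamma^0\gamma^3$ and $\gamma^3\mm'$ anticommute, and their squares are $1$ and $|g'|^2$. The second of eqs.~(\ref{system}) thus gives the known longitudinal sound speed~\cite{KLM,BCD}
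\begin{equation}
c_s^2=\frac{\rho_-^2+4\dot\varphi^2|g'|^2}{\rho_+^2}=1-\frac{2\,\dot\varphi^2\,\Delta}{\rho_+^2}\ \neq\ 1\ .
\end{equation}
In particular, for the MSIM with constant $g$ it vanishes whenever $\dot\varphi^2=2|f|^2$.

Combining this with section 3, we conclude that three properties of a minimal model are equivalent: \emph{it is dual to a pure Supergravity of the form (\ref{LH}), it has $\Delta\equiv0$, and its gravitino is luminal on all non-degenerate backgrounds.}

\subsection{The Limit of a Light Gravitino}

The factor $B_-^{-1}$ becomes large near the vacuum when $m_{3/2}$ is small, and one might fear that ${\cal M}$ does as well. On a homogeneous background, however, $B_-^\dagger B_-=\dot\varphi^2+4|g'|^2$, while eq.~(\ref{HJ}) gives $|V'|\leq|g'|\,(4|g''|+6|g|)$. The operator norm of ${\cal M}$ is thus bounded by
\begin{equation}
\|{\cal M}\|\ \leq\ \big(2|g''|+5|g|\big)\,\frac{|\dot\varphi|+2|g'|}{\sqrt{\dot\varphi^2+4|g'|^2}}\ \leq\ \sqrt2\,\big(2|g''|+5|g|\big)\ .
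\end{equation}
The mixing terms in eqs.~(\ref{Dirac}) are controlled by $\dot\varphi^2+4|g'|^2$, which equals $6(H^2+|g|^2)$ in a spatially flat Universe.

For the models of section 4.2, eqs.~(\ref{bounds}) then show that all coefficients in eqs.~(\ref{Dirac}) are bounded uniformly as $m_{3/2},\Lambda\to0$, on bounded ranges of $\varphi$ and $H$. The hierarchy $m_{3/2}\ll H$ introduces no large frequency in these equations.

\subsection{Matter Couplings}

Let us finally couple a gauge-neutral multiplet $T$, subject to a cubic constraint, to any number of unconstrained chiral and vector multiplets. We take a standard two-derivative action with positive kinetic matrices, and expand it around a globally hyperbolic bosonic solution with $U_T\neq0$. The fermion $\chi_T$ need no longer be the goldstino, which is why the argument of~\cite{Terada} does not cover this case.

By Appendix A, the constraint is solved by $\im\tau(t)=b_2+\ldots$. Here $b_2$ is a bilinear in $\chi_T$ without derivatives of the fermions, and the dots are of higher order in the fermions. The quadratic fermionic action is therefore that of unconstrained Supergravity, supplemented by the term $\ell\,b_2$. This term does not affect the kinetic operators, and the complete quadratic action is invariant under linearized local supersymmetry.

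In the Einstein frame, the spin-$\frac12$ fields thus obey Dirac equations whose sources contain no derivatives of the fermions. The same is true for the source in the Rarita--Schwinger equation. Since $\delta\psi_\mu=\nabla_\mu\epsilon+\ldots$, with no further derivatives of $\epsilon$, one can again impose $\gamma^\mu\psi_\mu=0$. The $\gamma$-trace of the gravitino equation then determines $\nabla_\mu\psi^\mu$ algebraically, and $\psi_\mu$ also obeys a Dirac equation. All fermions propagate on the light cone.

\section{Conclusions and Outlook}

The spectrum of the MSIM, and their freedom to accommodate $H$, $m_{3/2}$ and $\Lambda$, do not require matter multiplets. They follow from old-minimal Supergravity with one real constraint on its curvature, with the inflaton arising from the auxiliary fields and the goldstino from the gravitino field strength. Among the minimal models, this origin selects exactly those with a luminal gravitino, so that the production mechanism of~\cite{HMNTY,KLM} is absent.

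Some limitations should be kept in mind. The duality is classical, and we have not addressed the hypersurfaces where $U_X$ or $U_T$ vanishes. Inhomogeneous fields can reach them, even at small amplitudes if the gravitino is light. As for other non-linear realizations, the description near the vacuum is reliable only at energies below about $\sqrt{m_{3/2}}$~\cite{DAZ}. A perturbative treatment of reheating thus requires $m_{3/2}\gtrsim M^2$, with $M$ the inflaton mass.

Moreover, the inflaton is the partner of the goldstino in the vacuum. For $M\gg m_{3/2}$ it decays into two gravitini with width $\Gamma\simeq M^5/(96\pi\,m_{3/2}^2)$, as in~\cite{Terada}, so that the ordinary gravitino problem remains. Its solution depends on the matter sector, to which both the duality and the argument for luminal propagation extend.

\appendix
\section{Cubic Constraints and Local Supersymmetry}

The constraint $(Y-\overline Y)^3=0$ was solved in rigid supersymmetry in~\cite{ACI}, and in Supergravity in~\cite{Terada,AACI}. Since we apply it to a composite multiplet, and need its effect on the field equations, we give here a direct derivation. It relies on the standard device of transforming a field to the unitary gauge~\cite{DGS,CDFP}.

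Let $Y=(y,\chi,F)$, and let $b=\im y$. We assume that $b$ can be taken as one of the independent fields, as is the case for both $Y=\xi(X)$ and $Y=\tau(T)$. The constraint contains $b^3=0$, so that $b$ has no purely bosonic part.

Up to normalization, and to terms of higher order in the fermions in $\delta\chi$, the supersymmetry transformations are
\begin{equation}
\delta y=\bar\epsilon\,P_L\chi\ ,\qquad \delta\chi=\left(\slashed\partial y+FP_L+\bar FP_R\right)\epsilon\ . \label{susy}
\end{equation}
They contain no derivatives of $\epsilon$, even if $Y$ is composite. For real $y$,
\begin{equation}
\left(\slashed\partial y+FP_L+\bar FP_R\right)\left(\slashed\partial y-\bar FP_L-FP_R\right)=-\,U_Y\ .
\end{equation}
If $U_Y\neq0$ one can therefore solve, order by order in the fermions, for a unique parameter $\epsilon$ whose finite transformation sets $\chi=0$. This parameter is local and at least linear in $\chi$. By eq.~(\ref{susy}), the transformation turns $b$ into
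\begin{equation}
\hat b\ =\ b+{\cal O}(\chi^2)\ , \label{bhat}
\end{equation}
and the part of $\hat b-b$ that is bilinear in the fermions involves only $\chi$, undifferentiated.

In the gauge $\chi=0$, a single spinor derivative of $\im Y$ has vanishing lowest component. The four spinor derivatives that define the last component of $(\im Y)^3$ must then be distributed among the three factors as $(2,2,0)$ or $(4,0,0)$. This component is proportional to
\begin{equation}
b\,\Big(|F|^2-(\partial\,\re y)^2+\ldots\Big)\ ,
\end{equation}
where the dots contain $b$ or its derivatives, in agreement with~\cite{Terada}. The bracket is invertible, so that $b=0$. Conversely, if $b=\chi=0$ each factor needs at least two spinor derivatives, and all components of $(\im Y)^3$ vanish. As the constraint is covariant, in any gauge it is equivalent to $\hat b=0$.

By eq.~(\ref{bhat}), the condition $\hat b=0$ can be solved for $b$ by iteration, and it leaves all other fields free. The solution is of order $\chi^2$, and its leading term is the bilinear $b_2$ of section 5.3. Around a configuration with $\chi=0$ one has $\delta\hat b=\delta b$, so that the allowed variations are exactly those with $\delta b=0$. The action is stationary under all of them if and only if $\delta I=\int\ell\,\delta b$ for some $\ell$, which is eq.~(\ref{rule}).

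\end{document}
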